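\documentclass[12pt, reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Dyson's crank conjecture via a recurrence]
{On Dyson's crank conjecture and a three-term recurrence for partial theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05A17, 11P55, 11P82}


\begin{abstract}
We give a short proof of the theorem of Bringmann and Dousse on the limiting
shape of the crank and of a family of inverse theta functions. The shape is read
off from a three-term recurrence, and the same recurrence bounds the error.
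\end{abstract}

\maketitle

\section{Introduction and statement of results}

The crank has its origin in Ramanujan's congruences modulo $5$, $7$, and $11$ for
the number $p(n)$ of partitions of $n$. Dyson \cite{Dy1} predicted that a single
partition statistic would account for all three, and Andrews and Garvan
\cite{AG, Ga} constructed it. The \emph{crank} of a partition without ones is its
largest part. The crank of a partition with $o>0$ ones is the number of parts
exceeding $o$, minus $o$. Let $M(m,n)$ count the partitions of $n$ whose crank is
$m$. In 1989, Dyson \cite{Dy2} proposed the following shape for these numbers.

\begin{conjecture}[Dyson]
Let $\beta:=\frac{\pi}{\sqrt{6n}}$. Then, for $n\to\infty$,
\[
M(m,n)\sim\frac{\beta}{4}\sech^2\left(\frac{\beta m}{2}\right)p(n).
\]
\end{conjecture}

This was settled by Bringmann and Dousse \cite[Theorem 1.2]{BD}.

\begin{theorem}[Bringmann--Dousse]\label{thm:crank}
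Uniformly for $|m|\le\frac{1}{\pi\sqrt6}\sqrt n\log n$, as $n\to\infty$,
\[
M(m,n)=\frac{\beta}{4}\sech^2\left(\frac{\beta m}{2}\right)p(n)
\left(1+O\left(\beta^{\frac12}\max(1,|m|)^{\frac13}\right)\right).
\]
\end{theorem}

Their main theorem covers a whole family of inverse theta functions. Write
$(a)_r:=\prod_{\ell=0}^{r-1}(1-aq^\ell)$ for $r\in\N_0\cup\{\infty\}$ and
$P(q):=1/(q)_\infty$. For $k\in\N$, define $p_k(n)$ and $M_k(m,n)$ by
$P(q)^k=\sum_{n\ge0}p_k(n)q^n$ and
\[
\mathcal C_k(\zeta;q):=\frac{(q)_\infty^{2-k}}{(\zeta q)_\infty(\zeta^{-1}q)_\infty}
=\sum_{n\ge0}\sum_{m\in\Z}M_k(m,n)\zeta^mq^n.
\]
By \cite{AG} we have $M(m,n)=M_1(m,n)$ for $n\ge2$. Hence Theorem \ref{thm:crank}
is contained in the case $k=1$ of the following statement, which we prove in this
paper.

\begin{theorem}\label{thm:main}
Fix $k\in\N$ and let $\beta_k:=\pi\sqrt{\frac{k}{6n}}$. Uniformly for $m\in\Z$, as
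$n\to\infty$,
\begin{equation}\label{eq:main}
M_k(m,n)=\frac{\beta_k}{4}\sech^2\left(\frac{\beta_km}{2}\right)p_k(n)
\left(1+O\left(\beta_k^{\frac12}\left(1+\beta_k|m|\right)\right)\right).
\end{equation}
In particular, for $|m|\le\frac{1}{6\beta_k}\log n$ the relative error is
$O\big(\beta_k^{1/2}\max(1,|m|)^{1/3}\big)$.
\end{theorem}

\begin{remarks*}\mbox{ }
\begin{enumerate}
\item[1.]
The last assertion is \cite[Theorem 1.4]{BD}. It is printed there with $|m|$ in
place of $\max(1,|m|)$. As Zhou \cite{Zh} observed, this overlooks $m=0$. The error
cannot vanish there, because $M_k(0,n)/p_k(n)$ is rational and $\beta_k$ is not.

\item[2.]
Formula \eqref{eq:main} is an asymptotic whenever $m=o(n^{3/4})$. For the crank,
Zhou \cite{Zh} showed that this is the exact range in which Dyson's formula holds.

\item[3.]
Liu and Zhou \cite[Theorem 1.1]{LZ} obtained the smaller relative error
$O(\beta_k+\beta_k^3m^2)$ for $m=o(n^{3/4})$. So the contribution of this paper is
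the proof, not the estimate. A few more lines also recover their error term (see
Section \ref{sec:sharp}).
\end{enumerate}
\end{remarks*}

Several approaches are known. Bringmann and Dousse combine the transformation law
of the Jacobi theta function, an expansion in Euler polynomials, and Bessel
function asymptotics, on arcs that depend on $m$. The later work writes $M_k(m,n)$
as an alternating sum of values of $p_k$. Parry and Rhoades \cite{PR} and Zhou
\cite{Zh} did this for the crank and for Garvan's ranks. Mao, Shi, and Zhu
\cite{MSZ} recently approximated the sums for the crank and the rank by integrals,
in their study of log-concavity. The closest work to ours is that of Liu and Zhou
\cite{LZ}, which handles all $k$. Since the alternating sum cancels heavily, they
start from the complete asymptotic expansion of $p_k$. They derive an expansion of
the ratios $p_k(n+r)/p_k(n)$, and then uniform expansions of a partial theta
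function and its derivatives. The last step uses Taylor's theorem, Euler's
transformation of series, and bounds for higher differences of a Gaussian.

Our proof needs none of these expansions, and it uses only the orders of magnitude
of $p_k(n)$ and of $P(e^{-t})$ for real $t\to0^+$. By Cauchy's formula,
$M_k(m,n)/p_k(n)$ is a weighted average of a partial theta function $S_m(q)$. The
key step is to write $S_m=xT_1$ with $x=q^m$, where $T_0,T_1,T_2,\dots$ are explicit
series satisfying
\[
(1+x)T_0=1+xT_1,\qquad (1+x)T_r=(1-q^r)T_{r-1}+xT_{r+1}\quad(r\ge1).
\]
Dropping the last term in the first two of these relations leaves
$S_m\approx(1-q)\frac{x}{(1+x)^2}$, which is Dyson's shape. To justify this
uniformly in $m$, we bound $T_1$, $T_3$, and $T_5$ by the triangle inequality and
feed the bounds back into the recurrence.

\begin{remarks*}\mbox{ }
\begin{enumerate}
\item[1.]
We claim no novelty for the recurrence as an identity. It is a contiguous relation
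for a ${}_1\phi_1$ series, of the kind used to derive $q$-continued fractions (see
\cite[Section 5]{So}). Its use here, where it takes the place of Euler's
transformation and the accompanying estimates in \cite{LZ}, appears to be new.

\item[2.]
The remaining ingredients are standard. For fixed $m$, asymptotics were derived
from the partial theta function by Bringmann and Manschot \cite{BM} and by Kim, Kim,
and Seo \cite{KKS}. We integrate over the same circle as \cite{BD}, and we treat
the integrand as a weight concentrated at a saddle point, as in Hayman's method
\cite{Ha}. The device that bounds $|P(q)|$ in Lemma \ref{lem:weight} goes back to
Wright \cite{Wr} and is also used in \cite{BD}.
\end{enumerate}
\end{remarks*}

In Section 2, we record the classical facts that we need and verify the recurrence.
Section 3 estimates $S_m$ and $P$. In Section 4, we insert these estimates into
Cauchy's formula to prove Theorem \ref{thm:main}.

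\section{Preliminaries}

\subsection{The generating functions}
The function $\mathcal C_k$ is invariant under $\zeta\mapsto\zeta^{-1}$, so it
suffices to treat $m\ge0$. The first lemma is classical \cite{Ga}, and we include
its short proof.

\begin{lemma}\label{lem:gf}
For $m\ge0$ and $0<|q|<1$, we have $\sum_{n\ge0}M_k(m,n)q^n=P(q)^kS_m(q)$, where
\[
S_m(q):=\sum_{j\ge1}(-1)^{j-1}q^{\frac{j(j-1)}2+mj}\left(1-q^j\right).
\]
\end{lemma}

\begin{proof}
Put $G(\zeta):=(q)_\infty^2/\big((\zeta q)_\infty(\zeta^{-1}q)_\infty\big)$, so that
$\mathcal C_k=P^kG$. The coefficient of $\zeta^{\pm m}$ in $G$ is
$\frac1{2\pi i}\int_{|\zeta|=1}G(\zeta)\zeta^{m-1}d\zeta$. The quotient
$G(q\zeta)/G(\zeta)=(1-q\zeta)/(1-\zeta^{-1})$ tends to $0$ with $\zeta$. Hence the
maximum of $|G|$ on $|\zeta|=|q|^{N+1/2}$ tends to $0$ as $N\to\infty$ through $\N$.
The coefficient is therefore the sum of the residues at the simple poles
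$\zeta=q^j$, $j\ge1$, and these are
\[
\frac{q^{mj}(q)_j}{\prod_{\ell=1}^{j-1}(1-q^{-\ell})}
=(-1)^{j-1}q^{\frac{j(j-1)}2+mj}\left(1-q^j\right).\qedhere
\]
\end{proof}

The only results quoted in the proof of Theorem \ref{thm:main} are the classical
asymptotics \cite{HR, RZ}
\begin{align}
P\left(e^{-t}\right)&\sim\sqrt{\frac t{2\pi}}\,e^{\frac{\pi^2}{6t}}
&&(t\to0^+),\label{eq:P}\\
p_k(n)&\sim A_k\,n^{-\frac{k+3}4}e^{\pi\sqrt{\frac{2kn}3}}
&&(n\to\infty),\label{eq:pk}
\end{align}
where $A_k>0$ is a constant. Since $\frac{k\pi^2}{6\beta_k}=n\beta_k$ and
$\pi\sqrt{2kn/3}=2n\beta_k$, they imply
\begin{equation}\label{eq:peak}
P\left(e^{-\beta_k}\right)^ke^{n\beta_k}\ll\beta_k^{-\frac32}p_k(n).
\end{equation}

\subsection{A three-term recurrence}
For $|q|<1$, $x\in\C$, and $r\in\N_0$, define
\[
T_r:=\sum_{j\ge0}(-x)^jq^{\frac{j(j+1)}2}\left(q^{j+1}\right)_r.
\]
If $x=q^m$, then a shift of the index shows that $S_m(q)=xT_1$.

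\begin{lemma}\label{lem:rec}
We have $(1+x)T_0=1+xT_1$ and, for $r\ge1$,
\[
(1+x)T_r=(1-q^r)T_{r-1}+xT_{r+1}.
\]
\end{lemma}

\begin{proof}
Let $a_j:=(-x)^jq^{j(j+1)/2}$, so that $a_{j+1}=-xq^{j+1}a_j$. From
$(q^{j+1})_{r+1}-(q^{j+1})_r=-q^{j+r+1}(q^{j+1})_r$ we get
\[
x(T_{r+1}-T_r)=q^r\sum_{j\ge1}a_j\left(q^j\right)_r.
\]
For $r=0$ the right-hand side is $T_0-1$. For $r\ge1$ it is $T_r-(1-q^r)T_{r-1}$,
because
\[
\left(q^{j+1}\right)_r-(1-q^r)\left(q^{j+1}\right)_{r-1}
=\left(q^r-q^{j+r}\right)\left(q^{j+1}\right)_{r-1}
=q^r\left(q^j\right)_r,
\]
and this vanishes for $j=0$.
\end{proof}

\section{Asymptotic behavior of the functions $S_m$ and $P$}

From now on we write $\beta:=\beta_k$, take $n$ so large that $\beta\le1$, and set
\[
z:=\beta+i\theta\quad(|\theta|\le\pi),\qquad q:=e^{-z},\qquad x:=q^m.
\]
Implied constants depend at most on $k$. We also define
\[
L(z):=\frac{zx}{(1+x)^2}=\frac z4\sech^2\left(\frac{mz}2\right).
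\]
The main term in \eqref{eq:main} is $L(\beta)p_k(n)$, and
\begin{equation}\label{eq:size}
\tfrac14\beta e^{-\beta m}\le L(\beta)\le\beta e^{-\beta m}.
\end{equation}

\subsection{Bounds for the partial theta function}
The following proposition is the heart of the proof.

\begin{proposition}\label{prop:S}
For $|\theta|\le\pi$ we have $S_m(q)\ll\beta^{-1}e^{-\beta m}$. For
$|\theta|\le\beta$ we have
\[
S_m(q)=L(z)+O\left(\beta^2e^{-\beta m}\right).
\]
\end{proposition}

\begin{proof}
We have $|x|=e^{-\beta m}\le1$ and $|1-q^\ell|\le\ell|z|$ for $\ell\in\N$. For
$r=1,3,5$, the triangle inequality thus gives
\begin{equation}\label{eq:trivial}
|T_r|\le|z|^r\sum_{j\ge0}(j+r)^re^{-\frac{\beta j^2}2}\ll|z|^r\beta^{-\frac{r+1}2}.
\end{equation}
As $S_m=xT_1$, the case $r=1$ proves the first claim.

Now let $|\theta|\le\beta$, so that $|z|\ll\beta$. If $\beta m\le1$, then
$|m\theta|\le1$ and so $\operatorname{Re}(x)>0$. If $\beta m>1$, then $|x|<e^{-1}$.
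In both cases
\begin{equation}\label{eq:half}
|1+x|\ge\tfrac12.
\end{equation}
Lemma \ref{lem:rec} therefore yields
\begin{equation}\label{eq:step}
T_0\ll1+|T_1|,\qquad T_r\ll\beta|T_{r-1}|+|T_{r+1}|\quad(1\le r\le4).
\end{equation}
In the following array, the first row is \eqref{eq:trivial}, and each later row
follows from the preceding one by \eqref{eq:step}:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cccccc}
         & T_1\ll1,     &                & T_3\ll\beta,   &                & T_5\ll\beta^2,\\
T_0\ll1, &              & T_2\ll\beta,   &                & T_4\ll\beta^2, & \\
         & T_1\ll\beta, &                & T_3\ll\beta^2, &                & \\
         &              & T_2\ll\beta^2. &                &                &
\end{array}
\]
The relations for $r=1$ and $r=0$ in Lemma \ref{lem:rec} now give
\[
(1+x)^2T_1=(1-q)(1+xT_1)+x(1+x)T_2=z+O\left(\beta^2\right).
\]
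Multiplying by $x/(1+x)^2$ and using \eqref{eq:half} proves the second claim.
\end{proof}

\subsection{Decay away from the dominant pole}
Define the weight
\[
W(\theta):=\frac{P(q)^kq^{-n}}{2\pi p_k(n)}.
\]
It does not depend on $m$. The next lemma shows that it is concentrated where
$\theta\ll\beta^{3/2}$.

\begin{lemma}\label{lem:weight}
For $r=0,1,2$ we have
\[
\int_{-\beta}^{\beta}|\theta|^r|W(\theta)|\,d\theta\ll\beta^{\frac{3r}2}
\qquad\text{and}\qquad
\int_{\beta\le|\theta|\le\pi}|W(\theta)|\,d\theta\ll\beta^3.
\]
\end{lemma}

\begin{proof}
The power series
$\log P(q)-\frac q{1-q}=\sum_{\ell\ge2}\sum_{j\ge1}q^{j\ell}/\ell$ has nonnegative
coefficients, so its real part is at most its value at $|q|$. Since
$\frac{q}{1-q}=\frac1{1-q}-1$, this gives
\[
\log\frac{P(|q|)}{|P(q)|}\ge\frac1{1-|q|}-\frac1{|1-q|}
=\frac1{1-|q|}\left(1-\frac1{\sqrt{1+u^2}}\right),
\qquad u:=\frac{\sin(\theta/2)}{\sinh(\beta/2)}.
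\]
Here $1-|q|\le\beta$ and $|u|\gg|\theta|/\beta$. The right-hand side is thus at least
$c\beta^{-3}\min(\theta^2,\beta^2)$ for an absolute constant $c>0$. By
\eqref{eq:peak} we conclude that
\[
W(\theta)\ll\beta^{-\frac32}\exp\left(-c\beta^{-3}\min\left(\theta^2,\beta^2\right)\right).
\]
The first bound follows on substituting $\theta=\beta^{3/2}t$. The second follows
from $\beta^{-3/2}e^{-c/\beta}\ll\beta^3$.
\end{proof}

\section{The Circle Method}

\subsection{Proof of Theorem \ref{thm:main}}
Cauchy's formula on the circle $|q|=e^{-\beta}$ and Lemma \ref{lem:gf} give
\[
\int_{-\pi}^{\pi}W(\theta)\,d\theta=1,\qquad
\int_{-\pi}^{\pi}S_m(q)W(\theta)\,d\theta=\frac{M_k(m,n)}{p_k(n)}.
\]
Consequently
\[
\frac{M_k(m,n)}{p_k(n)}-L(\beta)
=\int_{-\pi}^{\pi}\left(S_m(q)-L(\beta)\right)W(\theta)\,d\theta.
\]
We apply Proposition \ref{prop:S} and Lemma \ref{lem:weight}. On $|\theta|\ge\beta$
we have $S_m(q)-L(\beta)\ll\beta^{-1}e^{-\beta m}$, so this arc contributes
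$O(\beta^2e^{-\beta m})$. On $|\theta|\le\beta$, replacing $S_m(q)$ by $L(z)$ produces
an error of the same order. Thus
\begin{equation}\label{eq:average}
\frac{M_k(m,n)}{p_k(n)}-L(\beta)
=\int_{-\beta}^{\beta}\left(L(z)-L(\beta)\right)W(\theta)\,d\theta
+O\left(\beta^2e^{-\beta m}\right).
\end{equation}
For $|\theta|\le\beta$, the bound \eqref{eq:half} shows that
\begin{equation}\label{eq:derivative}
L'(z)=\frac x{(1+x)^2}-\frac{mzx(1-x)}{(1+x)^3}\ll(1+\beta m)e^{-\beta m},
\end{equation}
and hence $L(z)-L(\beta)\ll|\theta|(1+\beta m)e^{-\beta m}$. By Lemma
\ref{lem:weight} and \eqref{eq:size}, the right-hand side of \eqref{eq:average} is
\[
\ll\beta^{\frac32}(1+\beta m)e^{-\beta m}\ll\beta^{\frac12}(1+\beta m)L(\beta).
\]
This proves \eqref{eq:main}.

Finally, if $m\le\frac1{6\beta}\log n$ and $n$ is large, then $m\le\beta^{-3/2}$. Hence
$\beta m\le m^{1/3}$, and so $1+\beta m\le2\max(1,m)^{1/3}$. This completes the proof
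of Theorem \ref{thm:main}, and with it that of Theorem \ref{thm:crank}. \qed

\subsection{A sharper error term}\label{sec:sharp}
This subsection is not needed for the theorems above. It recovers the estimate of
Liu and Zhou by using one more term in \eqref{eq:pk}. By \cite{RZ} (see also
\cite[Section 1.2]{LZ}), there is a constant $B_k$ such that
\begin{equation}\label{eq:pk2}
p_k(n)=A_k\,n^{-\frac{k+3}4}e^{\pi\sqrt{\frac{2kn}3}}
\left(1+B_kn^{-\frac12}+O\left(n^{-1}\right)\right).
\end{equation}

\begin{proposition}
The relative error in \eqref{eq:main} is $O(\beta_k+\beta_k^3m^2)$, uniformly for
$m\in\Z$.
\end{proposition}

\begin{proof}
Since $e^{-i\theta}=e^\beta q$, Cauchy's formula and \eqref{eq:pk2} give
\[
\int_{-\pi}^{\pi}\left(e^{-i\theta}-1\right)W(\theta)\,d\theta
=\frac{e^\beta p_k(n-1)}{p_k(n)}-1\ll\beta^2.
\]
By Lemma \ref{lem:weight}, the left-hand side equals
$-i\int_{-\beta}^\beta\theta W(\theta)\,d\theta+O(\beta^3)$. Therefore
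$\int_{-\beta}^\beta\theta W(\theta)\,d\theta\ll\beta^2$.

Differentiating the formula in \eqref{eq:derivative} and using \eqref{eq:half}, we
find $L''(z)\ll m(1+\beta m)e^{-\beta m}$ for $|\theta|\le\beta$. On this arc we thus have
\[
L(z)-L(\beta)=i\theta L'(\beta)+O\left(\theta^2m(1+\beta m)e^{-\beta m}\right).
\]
By \eqref{eq:derivative}, Lemma \ref{lem:weight}, and \eqref{eq:size}, the right-hand
side of \eqref{eq:average} is then
\[
\ll\left(\beta^2+\beta^3m\right)(1+\beta m)e^{-\beta m}
\ll\beta(1+\beta m)^2L(\beta)\ll\left(\beta+\beta^3m^2\right)L(\beta).\qedhere
\]
\end{proof}

\end{document}
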